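\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\Fxy}{\F\langle x,y\rangle}
\newcommand{\KX}{\F(\!\langle X\rangle\!)}
\newcommand{\Kxy}{\F(\!\langle x,y\rangle\!)}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RIT}{\mathrm{RIT}}
\newcommand{\NCRANK}{\mathrm{ncRANK}}
\newcommand{\pNCRANK}{\mathrm{ncRANK}_{poly}}

\title{A Short Proof of the Bivariate Reductions for\\
Noncommutative Rank and Rational Identity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

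\begin{document}
\maketitle

\begin{abstract}
Arvind and Joglekar gave deterministic $\NC$ reductions from the
\emph{noncommutative rank} problem, $\NCRANK$, and from
\emph{noncommutative Rational Identity Testing}, $\RIT$, to their
bivariate cases. They also gave an $\NC$-Turing reduction from $\RIT$ to
bivariate $\NCRANK$. Their proof uses Cohn's embedding theorem, a parallel
Higman linearization and two depth reductions for formulas. We replace
all of these by two short lemmas.
\begin{enumerate}
\item The substitution $x_i\mapsto x^iyx^{n-i}$ preserves noncommutative
  rank. To see this, set $x$ to a cyclic shift and $y$ to a diagonal
  matrix.
\item A rational formula of any depth is described by a linear system with
  two unknowns per gate, and this system can be written down gate by gate.
\end{enumerate}
All three reductions then come out logspace and many-one, over every field.
\end{abstract}

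\section{Introduction}

This paper concerns two problems over noncommuting variables. In $\NCRANK$
we are given a matrix of affine linear forms and must find its rank over
the free skew field. In $\RIT$ we are given a formula with addition,
multiplication and inversion gates and must decide whether it computes
zero. Hrube\v{s} and Wigderson \cite{HW15} reduced $\RIT$ to $\NCRANK$ in
polynomial time. Both problems are in deterministic polynomial time by the
work of Garg et al.\ \cite{GGOW20} and Ivanyos et al.\ \cite{IQS18}.

\paragraph{Parallel reductions to two variables}
Arvind and Joglekar \cite{AJ24} proved that, up to deterministic $\NC$
reductions, both problems come down to $\NCRANK$ in two variables. They
remove variables by substituting iterated commutators, which is justified
by Cohn's embedding theorem \cite{Co90}. They then pass from formulas to
linear matrices by recursion on the formula. For the recursion to run in
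parallel the formula must first be given logarithmic depth. In the presence
of inversion gates their depth reduction needs identity tests of its own,
and so their reduction from $\RIT$ to $\NCRANK$ is a Turing reduction.

Recently Chatterjee et al.\ \cite{CGGRT26} showed that $\NCRANK$ itself is
in $\NC$. An $\NC$ reduction between rank problems can therefore simply
solve its input. This rests on a much deeper theorem and does not give
logspace reductions. We make no use of it.

\subsection{This paper: results and proof ideas}

We prove the three reductions of \cite{AJ24} in the following form.
\begin{enumerate}
\item Multivariate $\NCRANK$ is logspace many-one reducible to bivariate
  $\NCRANK$. So is the more general problem $\pNCRANK$, in which the
  entries are polynomials given by formulas (Theorem~\ref{thm-rank}).
\item Multivariate $\RIT$ is logspace many-one reducible to bivariate
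  $\RIT$, by replacing each variable with a monomial
  (Theorem~\ref{thm-rit}).
\item Multivariate $\RIT$ is logspace many-one reducible to bivariate
  $\NCRANK$ (Theorem~\ref{thm-rit-rank}).
\end{enumerate}

There are two ideas. The first is that if $x$ is the cyclic shift of order
$n$ and $y=\diag(x_0,\ldots,x_{n-1})$, then $x^iyx^{n-i}$ is again
diagonal. Under this assignment the substituted matrix splits into $n$
copies of the original one, with the variables renamed. Hence the
substitution cannot have lowered the rank.

The second is to regard a gate computing $f$ as a device with an input $a$
and an output $b=fa$. A sum connects two devices in parallel, a product
connects them in series, and an inversion exchanges input and output. Each
connection is a few linear equations between a gate and its children.
Writing them down involves no recursion, so the depth of the formula plays
no role.

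Beyond linear algebra over skew fields, we use only the two basic facts
about the free skew field stated in Section~\ref{sec-prel}. Both are also
used in \cite{AJ24}. We do not need, and do not reprove, the auxiliary
results of that paper on depth reduction and Higman linearization.

\paragraph{Sources of the ideas}
Both ideas have classical roots. The words $x^iyx^{-i}$, $0\le i<n$,
together with $x^n$, are the Schreier generators of a subgroup of index $n$
in a free group, and the shift and diagonal pair is the corresponding
induced representation. Generators of this kind occur in the invariant
theory of free skew fields \cite{KPPV20,DV25}. Cohn's construction
\cite{Co90} also makes $x$ shift the variables, through a derivation.
Linearization goes back to Higman \cite{Hi40}, and for rational functions
it appears in \cite{CR94}. Our linear system is a variant of the
construction of Hrube\v{s} and Wigderson \cite{HW15}, phrased in the
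input--output language of linear systems theory.\footnote{Lu
\cite[Section~1.4]{Lu26} refers to a recent polynomial-space identity test
for rational circuits. We have not seen that work, and it may also contain
a parallel form of this construction.} What we contribute is the short
proof of the reductions obtained from these ideas.

\section{Preliminaries}\label{sec-prel}

Let $\F$ be any field, let $X=\{x_0,\ldots,x_{n-1}\}$ with $n\ge1$, and let
$\FX$ be the ring of noncommutative polynomials in $X$. Every skew field
below contains $\F$ in its center.

\paragraph{Rational formulas}
A \emph{rational formula} is a rooted tree of gates. A leaf is labeled by a
variable or a scalar. Any other gate is a sum $u+v$, an ordered product
$u\times v$, or an inversion $u^{-1}$ of its children. The \emph{size} is
the number of gates, leaves included. If $D$ is a skew field and
$\alpha\in D^n$, we can evaluate a formula $\Phi$ gate by gate with
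$x_i=\alpha_i$. We say that $\Phi$ is \emph{defined at} $\alpha$ if no
inversion gate receives $0$, and we then write $\Phi(\alpha)$ for its
value.

\paragraph{The free skew field}
The \emph{domain} of $\Phi$ is the set of tuples of square matrices over
$\F$, of any common dimension, at which every inversion gate receives an
invertible matrix. A formula is \emph{correct} if its domain is nonempty.
Two correct formulas are \emph{equivalent} if they agree on the
intersection of their domains. We use Amitsur's construction in the
following form.

\begin{fact}[\cite{Am66}; see \cite{HW15}]\label{fact-field}
The equivalence classes of correct formulas form a skew field
$\KX\supseteq\FX$, whose operations are given by the gates. Thus a formula
$\Phi$ is correct iff it is defined at the point
$(x_0,\ldots,x_{n-1})\in\KX^n$, and its value $\hat\Phi$ at that point is
$0$ iff $\Phi$ vanishes on its whole domain.
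\end{fact}

\paragraph{Noncommutative rank}
For a $p\times q$ matrix $M$ over a skew field $D$ we write $\rk_D M$ for
its rank. The solutions $t\in D^q$ of $Mt=0$ form a right $D$-vector space
of dimension $q-\rk_D M$, and rank is additive over direct sums.

For a $p\times q$ matrix $M$ over $\FX$, the \emph{noncommutative rank}
$\ncrk(M)$ is the least $r$ such that $M=PQ$ for matrices $P,Q$ over $\FX$
of dimensions $p\times r$ and $r\times q$. A $p\times p$ matrix is
\emph{full} if its noncommutative rank is $p$.

\begin{fact}[{\cite[Chapter 7]{Co06}}]\label{fact-rank}
For every matrix $M$ over $\FX$ we have $\ncrk(M)=\rk_{\KX}M$.
\end{fact}

\paragraph{The problems and the reductions}
The input to $\RIT$ is a correct formula $\Phi$, and the question is
whether $\hat\Phi=0$. (Remark~\ref{rem-promise} removes the promise of
correctness.) The input to $\pNCRANK$ is a matrix of formulas without
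inversion gates, and the task is to find the noncommutative rank of the
matrix they compute. In the decision version we ask whether this rank is at
least a given number. $\NCRANK$ is the special case of affine linear
entries. In the \emph{bivariate} problems the variables are $x,y$.

A formula is given as a list of gates with their labels and pointers to
their children, and $n$ is at most the length of the input. Our reductions
only copy scalars, so the encoding of $\F$ is immaterial. Logspace
computable functions are closed under composition and are computable in
$\NC$.

\section{Reduction from $\pNCRANK$ to bivariate $\NCRANK$}

We first remove all but two variables, and then make the entries linear.
The two lemmas of this section also drive the remaining reductions.

\subsection{A monomial substitution that preserves rank}

Let $\beta:\FX\to\Fxy$ be the $\F$-algebra homomorphism given by
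\[
  \beta(x_i)=x^i\,y\,x^{n-i},\qquad 0\le i<n.
\]
Homomorphisms are applied to matrices entry by entry.

\begin{lemma}\label{lem-shift}
For every matrix $M$ over $\FX$ we have $\ncrk(\beta(M))=\ncrk(M)$.
\end{lemma}

\begin{proof}
A factorization $M=PQ$ gives $\beta(M)=\beta(P)\beta(Q)$, so
$\ncrk(\beta(M))\le\ncrk(M)$.

For the other direction, read indices modulo $n$ and let $\sigma$ be the
automorphism $x_i\mapsto x_{i+1}$ of $\FX$. Let $S$ be the $n\times n$
permutation matrix with $S[j,j+1]=1$ for all $j$, and let
$Y=\diag(x_0,\ldots,x_{n-1})$. Define a homomorphism
$\rho:\Fxy\to\M_n(\FX)$ by $\rho(x)=S$ and $\rho(y)=Y$. Since $S^n=I$,
\[
  \rho(\beta(x_i))=S^iYS^{-i}=\diag(x_i,x_{i+1},\ldots,x_{i+n-1}).
\]
Hence $\rho(\beta(f))=\diag(f,\sigma(f),\ldots,\sigma^{n-1}(f))$ for every
$f\in\FX$, as both sides are homomorphisms and they agree on the variables.
After a permutation of rows and columns, the block matrix $\rho(\beta(M))$
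is therefore
\[
  M\oplus\sigma(M)\oplus\cdots\oplus\sigma^{n-1}(M).
\]
Renaming variables does not change the rank, so by Fact~\ref{fact-rank}
this matrix has rank $n\cdot\ncrk(M)$.

Now suppose $\beta(M)=PQ$, where $P$ has $r$ columns. Then
$\rho(\beta(M))=\rho(P)\rho(Q)$, where $\rho(P)$ has $nr$ columns. So
$n\cdot\ncrk(M)\le nr$, that is, $\ncrk(M)\le r$.
\end{proof}

For a rational formula $\Phi$, let $\beta(\Phi)$ be the bivariate formula
obtained by replacing each leaf $x_i$ with the product of the $n+1$ letters
of $x^iyx^{n-i}$. This multiplies the size by at most $2n+1$ and can be
done in logspace.

\subsection{Linearization of formulas of any depth}

Let $A$ be a $p\times q$ matrix whose entries are rational formulas, with
$s$ gates in total, and let $r_{ij}$ be the root of the formula $A[i,j]$.
We set up a homogeneous linear system. It has two unknowns $a_g,b_g$ for
each gate $g$, and $q$ further unknowns $t_1,\ldots,t_q$. Each gate
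contributes the equations in its row of the following table.
\[
\begin{array}{l|lll}
\text{gate }g & \multicolumn{3}{l}{\text{equations}}\\ \hline
\text{leaf labeled }\ell & b_g=\ell\,a_g & &\\
u+v & a_u=a_g, & a_v=a_g, & b_g=b_u+b_v\\
u\times v & a_v=a_g, & a_u=b_v, & b_g=b_u\\
u^{-1} & b_u=a_g, & b_g=a_u &
\end{array}
\]
To these we add
\begin{align}
  a_{r_{ij}}&=t_j && (1\le i\le p,\ 1\le j\le q),\label{eq-in}\\
  b_{r_{i1}}+\cdots+b_{r_{iq}}&=0 && (1\le i\le p).\label{eq-out}
\end{align}
Let $L_A$ be the coefficient matrix of the system. Each of its entries is
$0$, $\pm1$ or the label of a leaf, so $L_A$ is a linear matrix in the
variables of $A$.

\begin{lemma}\label{lem-linear}
The matrix $L_A$ has dimensions $(2s+p)\times(2s+q)$ and is computable from
$A$ in logspace. If $D$ is a skew field and all entries of $A$ are defined
at $\alpha\in D^n$, then
\[
  \rk_D L_A(\alpha)=2s+\rk_D A(\alpha).
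\]
\end{lemma}

\begin{proof}
A gate with $k$ children contributes $k+1$ equations, and every gate other
than the $pq$ roots is the child of exactly one gate. So there are $2s-pq$
gate equations, and $2s+p$ equations in all. Each row of $L_A$ is read off
from a single gate or from the list of roots. This needs only a constant
number of counters.

Now put $x_i=\alpha_i$ and solve the system over $D$. For a gate $g$, let
$f_g\in D$ be its value, and let $E_g$ consist of the equations contributed
by the gates of the subformula rooted at $g$, in the unknowns of those
gates. We claim:
\begin{quote}
For each $c\in D$, the system $E_g$ has exactly one solution with $a_g=c$,
and this solution has $b_g=f_gc$.
\end{quote}
This is clear for a leaf. For the induction step, note that the systems of
the children of $g$ share no unknowns and do not involve $a_g$ or $b_g$.
\begin{itemize}
\item If $g=u+v$, then $a_u=a_v=c$. This determines the solutions of $E_u$
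  and $E_v$, and then $b_g=f_uc+f_vc$.
\item If $g=u\times v$, then $a_v=c$ determines the solution of $E_v$.
  Next, $a_u=b_v=f_vc$ determines the solution of $E_u$, and then
  $b_g=f_uf_vc$.
\item If $g=u^{-1}$, then $f_u\ne0$. The solutions of $E_u$ are
  parametrized by $a_u$ and have $b_u=f_ua_u$. Exactly one of them has
  $b_u=c$, and then $b_g=a_u=f_u^{-1}c$.
\end{itemize}

By the claim, each $t\in D^q$ extends in exactly one way to a solution of
the gate equations and \eqref{eq-in}. For this solution, \eqref{eq-out}
says that $A(\alpha)t=0$. Projection onto $t$ is therefore an isomorphism
of right $D$-vector spaces from the kernel of $L_A(\alpha)$ to the kernel
of $A(\alpha)$. Comparing dimensions gives
$2s+q-\rk_D L_A(\alpha)=q-\rk_D A(\alpha)$.
\end{proof}

The two lemmas combine to give the first reduction.

\begin{theorem}\label{thm-rank}
Multivariate $\pNCRANK$, and in particular multivariate $\NCRANK$, is
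logspace many-one reducible to bivariate $\NCRANK$.
\end{theorem}

\begin{proof}
Let $A$ be a matrix of formulas without inversion gates, computing the
matrix $M$ over $\FX$. (An affine linear form is written as a formula of
size $O(n)$ in the obvious way.) Then $\beta(A)$ computes $\beta(M)$. Let
$s'$ be its total number of gates. The reduction outputs $s'$ and the
bivariate linear matrix $L_{\beta(A)}$. By Fact~\ref{fact-rank},
Lemma~\ref{lem-linear} at the point $(x,y)$ of $\Kxy^2$, and
Lemma~\ref{lem-shift},
\[
  \ncrk(L_{\beta(A)})=2s'+\ncrk(\beta(M))=2s'+\ncrk(M).
\]
In the decision version, the threshold is raised by $2s'$.
\end{proof}

\section{Reduction from multivariate $\RIT$ to bivariate $\RIT$}

The same substitution works for rational formulas. We must check that it
does not send the input of an inversion gate to zero. We regard a single
formula $\Phi$ as a $1\times1$ matrix, so that $L_\Phi$ is square.

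\begin{lemma}\label{lem-transfer}
Let $\Phi$ be a rational formula and let $\Psi=\beta(\Phi)$. Then $\Phi$ is
correct iff $\Psi$ is correct. If they are correct, then $\hat\Phi=0$ iff
$\hat\Psi=0$.
\end{lemma}

\begin{proof}
We prove the second assertion first, assuming that both formulas are
correct. Let $\Phi$ have size $s$, and let
$\alpha=(\beta(x_0),\ldots,\beta(x_{n-1}))\in\Kxy^n$. Evaluating $\Psi$ at
$(x,y)$ amounts to evaluating $\Phi$ at $\alpha$. So $\Phi$ is defined at
$\alpha$ and $\Phi(\alpha)=\hat\Psi$. Also
$L_\Phi(\alpha)=\beta(L_\Phi)$. Apply Lemma~\ref{lem-linear} to $\Phi$ at
the two points $(x_0,\ldots,x_{n-1})$ and $\alpha$. With
Fact~\ref{fact-rank} and Lemma~\ref{lem-shift}, we get
\[
  2s+\rk_{\KX}(\hat\Phi)=\ncrk(L_\Phi)=\ncrk(\beta(L_\Phi))
  =2s+\rk_{\Kxy}(\hat\Psi).
\]
A $1\times1$ matrix has rank $0$ iff its entry is zero. Hence $\hat\Phi=0$
iff $\hat\Psi=0$.

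The first assertion follows by induction on $\Phi$, using
Fact~\ref{fact-field}. A leaf and its image are both correct. A sum or
product is correct iff both of its operands are. Finally, $\Theta^{-1}$ is
correct iff $\Theta$ is correct and nonzero. By induction and the previous
paragraph, this holds iff $\beta(\Theta)$ is correct and nonzero, that is,
iff $\beta(\Theta^{-1})=\beta(\Theta)^{-1}$ is correct.
\end{proof}

Since $\beta(\Phi)$ is computable in logspace, we have the second
reduction.

\begin{theorem}\label{thm-rit}
The map $\Phi\mapsto\beta(\Phi)$ is a logspace many-one reduction from
multivariate $\RIT$ to bivariate $\RIT$.
\end{theorem}

\section{Reduction from $\RIT$ to bivariate $\NCRANK$}

Lemma~\ref{lem-linear} already allows inversion gates and arbitrary depth,
so the last reduction needs no further tools.

\begin{theorem}\label{thm-rit-rank}
Multivariate $\RIT$ is logspace many-one reducible to bivariate $\NCRANK$.
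Specifically, from a correct formula $\Phi$ of size $s$ in $n$ variables
one can compute in logspace a square linear matrix in $x,y$, of dimension
at most $2(2n+1)s+1$, which is full iff $\hat\Phi\ne0$.
\end{theorem}

\begin{proof}
Let $\Psi=\beta(\Phi)$, which has size $s'\le(2n+1)s$, and output $L_\Psi$.
By Lemma~\ref{lem-transfer}, $\Psi$ is correct, and $\hat\Psi\ne0$ iff
$\hat\Phi\ne0$. By Lemma~\ref{lem-linear} and Fact~\ref{fact-rank}, the
matrix $L_\Psi$ has dimension $2s'+1$. Its rank is $2s'+1$ if
$\hat\Psi\ne0$, and $2s'$ otherwise.
\end{proof}

\begin{remark}\label{rem-promise}
The promise that $\Phi$ is correct can be dropped. For
Theorem~\ref{thm-rit} this is part of Lemma~\ref{lem-transfer}. For
Theorem~\ref{thm-rit-rank}, output the direct sum of the matrices
$L_{\beta(\Theta)}$, where $\Theta$ ranges over $\Phi$ and all subformulas
that feed an inversion gate. If $\Phi$ is correct and nonzero, then so is
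every such $\Theta$, and all blocks are full. If $\Phi$ is correct and
zero, its own block is not full. If $\Phi$ is not correct, a minimal
incorrect subformula has the form $\Theta^{-1}$ with $\Theta$ correct and
zero, and the block of $\Theta$ is not full. So the direct sum is full iff
$\Phi$ is correct and nonzero.
\end{remark}

\paragraph{Concluding remarks}
Theorems~\ref{thm-rank} and~\ref{thm-rit-rank} recover the conclusion of
\cite{AJ24}: an $\NC$ algorithm for bivariate $\NCRANK$ gives $\NC$
algorithms for multivariate $\NCRANK$ and multivariate $\RIT$. A single
rank computation now suffices in each case. Applying
Lemma~\ref{lem-transfer} to differences of formulas also shows that $\beta$
extends to an embedding of $\KX$ into $\Kxy$. Thus, for finitely many
variables, the analogue of Cohn's embedding theorem for this monomial
substitution is a by-product of the proof.

\begin{thebibliography}{99}

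\bibitem{Am66}
S.~A. Amitsur.
Rational identities and applications to algebra and geometry.
\emph{J. Algebra}, 3:304--359, 1966.

\bibitem{AJ24}
V.~Arvind and P.~S. Joglekar.
A multivariate to bivariate reduction for noncommutative rank and related
results.
In \emph{ICALP 2024}, LIPIcs 297, pages 14:1--14:19. arXiv:2404.16382.

\bibitem{CGGRT26}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, and T.~Thierauf.
Bipartite matching is in NC.
ECCC Report TR26-100, 2026.

\bibitem{Co90}
P.~M. Cohn.
An embedding theorem for free associative algebras.
\emph{Math. Pannonica}, 1(1):49--56, 1990.

\bibitem{Co06}
P.~M. Cohn.
\emph{Free Ideal Rings and Localization in General Rings}.
Cambridge University Press, 2006.

\bibitem{CR94}
P.~M. Cohn and C.~Reutenauer.
A normal form in free fields.
\emph{Canad. J. Math.}, 46:517--531, 1994.

\bibitem{DV25}
H.~Derksen and J.~Vol\v{c}i\v{c}.
Invariants of finite groups acting on (free) skew fields.
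arXiv:2512.03223, 2025.

\bibitem{GGOW20}
A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson.
Operator scaling: theory and applications.
\emph{Found. Comput. Math.}, 20(2):223--290, 2020.

\bibitem{Hi40}
G.~Higman.
The units of group-rings.
\emph{Proc. London Math. Soc.}, s2-46(1):231--248, 1940.

\bibitem{HW15}
P.~Hrube\v{s} and A.~Wigderson.
Non-commutative arithmetic circuits with division.
\emph{Theory Comput.}, 11(14):357--393, 2015.

\bibitem{IQS18}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam.
Constructive non-commutative rank computation is in deterministic
polynomial time.
\emph{Comput. Complex.}, 27(4):561--593, 2018.

\bibitem{KPPV20}
I.~Klep, J.~E. Pascoe, G.~Podlogar, and J.~Vol\v{c}i\v{c}.
Noncommutative rational functions invariant under the action of a finite
solvable group.
\emph{J. Math. Anal. Appl.}, 490, 2020.

\bibitem{Lu26}
Z.~Lu.
Explicit matrix hitting points for noncommutative algebraic branching
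programs.
arXiv:2610.37677, 2026.

\end{thebibliography}

\end{document}
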